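\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{repeatmain}{Theorem~\ref{th:main}}
\newtheorem*{repeatbq}{Theorem~\ref{th:bq}}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\Re}{\operatorname{Re}}

\title{McShane's identity for Markoff quads by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32G15, 30F40, 30F60}

\begin{document}

\begin{abstract}
We give a short proof of the Huang--Norbury McShane identity for quasi-Fuchsian representations of the thrice-punctured projective plane group, and of its extension to all Markoff maps satisfying the BQ-conditions. A ratio test on the tree of Markoff quads shows that the series converges, and dominated convergence evaluates it. No Fibonacci growth estimates are needed, and the Fuchsian case is not assumed.
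\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The lengths of the simple closed geodesics on a cusped hyperbolic surface satisfy series identities which survive when the surface is deformed into a hyperbolic $3$-manifold. After such a deformation the terms are complex, and much of the work in proving an identity goes into showing that the series converges and that nothing is lost in the limit. This note concerns the thrice-punctured projective plane $N_{1,3}$, for which both steps can be made brief.

\medskip\noindent
\textbf{McShane identities:} The first identity of this kind, found by McShane \cite{McS}, says that $\sum_\gamma(1+\exp\ell_\gamma)^{-1}=\frac12$ on any $1$-cusped hyperbolic torus, with $\gamma$ running over the simple closed geodesics. Norbury \cite{Nor} obtained identities for non-orientable hyperbolic surfaces. One way to reach quasi-Fuchsian representations is to start from the Fuchsian identity, control the series on the whole of quasi-Fuchsian space, and continue analytically. This is done in \cite{AMS} for orientable surfaces and in \cite{Hua} for non-orientable ones.

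\medskip\noindent
\textbf{Markoff triples:} A second way is due to Bowditch \cite{BowPro,BowMar}. He arranges the traces of simple curves on the punctured torus around a tree whose vertices are solutions of $x^2+y^2+z^2=xyz$, and obtains McShane's series as a limit of finite sums. In the complex case he constructs a finite attracting subtree and compares the logarithms of the traces with a Fibonacci function. Huang and Norbury \cite{HN} carry out this programme for $N_{1,3}$, and Hu, Tan and Zhang \cite{HTZ} do so for the Markoff--Hurwitz equations. See \cite{MP} for the projective plane with three holes.

\subsection{Markoff Quads}

\begin{dfn}[\cite{HN}]
A \emph{Markoff quad} is a solution $(a,b,c,d)\in\mathbb{C}^4$ of
\[
(a+b+c+d)^2=abcd.
\]
\end{dfn}

Markoff quads arise from the complex lengths of one-sided curves on $N_{1,3}$. Our conventions are as follows.

\medskip\noindent
\textbf{Curves:} A \emph{curve} is the free homotopy class of an unoriented simple closed curve which does not bound a disc, a once-punctured disc or a M\"obius strip. The sets of one-sided and two-sided curves are $\Sim_1(N_{1,3})$ and $\Sim_2(N_{1,3})$.

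\medskip\noindent
\textbf{Quasi-Fuchsian representations:} A \emph{Fuchsian} representation
\[
\rho_0:\pi_1(N_{1,3})\to\PGL(2,\mathbb{R})\subset\PSL(2,\mathbb{C})
\]
is the holonomy of a complete hyperbolic structure of finite area. A representation $\rho$ is \emph{quasi-Fuchsian} if a quasiconformal homeomorphism of the sphere conjugates some $\rho_0$ to $\rho$. Scaling its Beltrami coefficient joins $\rho_0$ to $\rho$ through quasi-Fuchsian representations \cite{AB}. Such a conjugacy preserves parabolics and loxodromics, and changes translation lengths by a bounded factor. In particular, only finitely many curves have translation length below a given bound.

\medskip\noindent
\textbf{Length functions:} The \emph{complex length} $\ell_\gamma(\rho)$ of a curve is obtained by continuing its hyperbolic length along this path, in such a way that $\rho(\gamma)$ is conjugate to $z\mapsto e^{\ell_\gamma}z$ if $\gamma$ is two-sided, and to $z\mapsto-e^{\ell_\gamma}z$ if $\gamma$ is one-sided. Its real part is the translation length, and is positive.

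\subsection{Main results}

We prove the following theorem of Huang and Norbury \cite[Theorem~2]{HN}.

\begin{thm}[McShane identity]\label{th:main}
For every quasi-Fuchsian representation $\rho$ of $\pi_1(N_{1,3})$,
\[
\sum_{\gamma\in\Sim_2(N_{1,3})}\frac{1}{1+\exp\frac12\ell_\gamma(\rho)}=\frac12,
\]
and the series converges absolutely.
\end{thm}

As in \cite{HN}, this is a case of an algebraic statement, which we also prove in full. Its terms are defined in Section~\ref{sec:quads}.

\begin{thm}\label{th:bq}
For every Markoff map satisfying the BQ-conditions,
\[
\sum_{\{\alpha,\beta\}\in\Omega^2}\frac12\left(1-\sqrt{1-\frac{4}{ab}}\,\right)=\frac12,
\]
where the square root has positive real part. The series converges absolutely.
\end{thm}

\begin{remark}
The framework is that of \cite{BowPro,BowMar}, as adapted to $N_{1,3}$ in \cite{HN}. The tree, the trace relations, the edge weights $\Psi$ with their algebraic properties, and the finite identity \eqref{eq:finite} all come from those papers, and we rederive the formulae that we need. Following flips downhill is the classical descent of Markoff and Hurwitz; compare \cite{Mag} for positive real solutions.

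What differs here is the analysis, which is organised by the \emph{height} $|a+b+c+d|$ of a Markoff quad. One compactness argument (Lemma~\ref{lem:local}) shows that reciprocal heights pass a ratio test. This replaces the study of forks and descending rays, the recurrences along faces, the attracting subtree and the Fibonacci bounds in \cite{HN,HTZ}. We then exhaust the tree by sublevel sets of the height, which selects the correct square root automatically, and rewrite the finite identity as an exact sum over faces, so that there is no error term to estimate.
\end{remark}

Section~\ref{sec:quads} is the translation from curves to Markoff maps. Besides the facts about quasiconformal conjugacy recalled above, it uses only Scharlemann's description of the curve complex and two classical facts about traces. Sections~\ref{sec:analysis} and~\ref{sec:mcshane} contain all of the analysis. The systolic and counting theorems of \cite{HN} are separate results and are not treated here.

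\section{Markoff Quads}\label{sec:quads}

\subsection{The Curve Complex}

Consider sets of one-sided curves, any two of which have geometric intersection number one. Such a set is a \emph{vertex} if it has four elements, an \emph{edge} if it has three, and a \emph{face} if it has two. Write $\Omega^2$ for the set of faces. A vertex or edge \emph{lies on} a face if it contains both curves of that face, so each edge lies on three faces. We use the following topological facts, due to Scharlemann \cite{Sch}; see \cite[\S\S2--3]{Sze} for this formulation.

\begin{enumerate}
\item[(T1)] Each edge is contained in exactly two vertices, and the resulting graph is a $4$-regular tree.
\item[(T2)] The sets containing a given one-sided curve form a copy of the Farey complex. In particular, each one-sided curve belongs to a face, and the vertices and edges on a face form a bi-infinite path.
\item[(T3)] For each face there is exactly one two-sided curve disjoint from both of its curves. This is a bijection $\Omega^2\to\Sim_2(N_{1,3})$.
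\end{enumerate}

Given a vertex $v=\{\alpha,\beta,\gamma,\delta\}$, let $v_\delta$ be its neighbour across the edge $\{\alpha,\beta,\gamma\}$, and define $v_\alpha,v_\beta,v_\gamma$ likewise. Whenever a function $\phi:\Sim_1(N_{1,3})\to\mathbb{C}$ is given, its values on $\alpha,\beta,\gamma,\delta,\delta'$ are written $a,b,c,d,d'$.

\subsection{Trace identities}

We need two classical facts, for which see \cite[\S\S4--5]{Gol}. The first is Fricke's pair of relations for $X_1,X_2,X_3\in\SL(2,\mathbb{C})$. With $\tau_i=\tr X_i$, $\tau_{ij}=\tr X_iX_j$ and so on, they read
\begin{align*}
\tau_{123}+\tau_{132}&=\tau_1\tau_{23}+\tau_2\tau_{13}+\tau_3\tau_{12}-\tau_1\tau_2\tau_3,\\
\tau_{123}\,\tau_{132}&=\sum_i\tau_i^2+\sum_{i<j}(\tau_{ij}^2-\tau_i\tau_j\tau_{ij})+\tau_{12}\tau_{23}\tau_{13}-4.
\end{align*}
The second is the sign rule: for any lift to $\SL(2,\mathbb{R})$ of the holonomy of a hyperbolic pair of pants, with cusps allowed, the product of the three boundary traces is negative.

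\begin{lem}\label{lem:trace}
Let $\rho$ be quasi-Fuchsian and put $\phi(\alpha)=2\sinh\frac12\ell_\alpha(\rho)$. Let $\{\alpha,\beta,\gamma,\delta\}$ and $\{\alpha,\beta,\gamma,\delta'\}$ be adjacent vertices, and let $\epsilon$ be the two-sided curve of the face $\{\alpha,\beta\}$. Then
\begin{gather}
d+d'=abc-2(a+b+c),\qquad dd'=(a+b+c)^2,\label{eq:vieta}\\
ab=2+2\cosh\tfrac12\ell_\epsilon(\rho).\label{eq:face}
\end{gather}
\end{lem}

\begin{proof}
Draw $\alpha,\beta,\gamma$ so that any two cross once. If they are not concurrent, they cut the projective plane into four triangles, and we shrink one that contains no puncture. They now look like three concurrent lines. Each of the three complementary bigons contains one puncture, as the curves are distinct. Orient the lines at mutual angles $2\pi/3$. They freely generate $\pi_1(N_{1,3})$, the loops $\alpha\beta,\beta\gamma,\gamma\alpha$ are peripheral, and $\alpha\beta^{-1}$ represents $\epsilon$. The two ways of smoothing the triple point by joining adjacent branches give the simple curves $\alpha\beta\gamma$ and $\alpha\gamma\beta$. These are distinct and meet each line once, so we may take them to be $\delta$ and $\delta'$.

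Lift $\rho(\alpha),\rho(\beta),\rho(\gamma)$ to matrices $A,B,C$ with determinant $-1$ and traces $a,b,c$. We claim that
\begin{gather*}
\tr AB=\tr BC=\tr CA=2,\qquad \tr AB^{-1}=-2\cosh\tfrac12\ell_\epsilon,\\
\tr ABC=-d,\qquad\tr ACB=-d'.
\end{gather*}
Each equation holds up to sign and has non-zero right side. The signs are therefore constant along the path from $\rho_0$ to $\rho$, and it suffices to check them at $\rho_0$, where the matrices are real and $a,b,c,d,d'>0$.

By Cayley--Hamilton, $B-B^{-1}=bI$, so
\begin{equation}\label{eq:ch}
\tr AB-\tr AB^{-1}=ab.
\end{equation}
Cutting along $\alpha$ and $\epsilon$ produces a pair of pants with boundary loops $\alpha\beta$, $\beta^{-1}\alpha$ and $\alpha^2$. As $\tr A^2=a^2+2>0$, the sign rule shows that $\tr AB$ and $\tr AB^{-1}$ have opposite signs at $\rho_0$. By \eqref{eq:ch} the first is the positive one. The other two pairs are treated in the same way, and this gives the first line of the claim.

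Fricke's relations for $iA,iB,iC$ now say that $-\tr ABC$ and $-\tr ACB$ have sum $abc-2(a+b+c)$ and product $(a+b+c)^2$. Each is thus a root of $abcz=(a+b+c+z)^2$, and so cannot be negative at $\rho_0$. This proves the rest of the claim, and with it \eqref{eq:vieta}. Equation \eqref{eq:face} is \eqref{eq:ch}.
\end{proof}

\subsection{Markoff maps}

For a vertex $v=\{\alpha,\beta,\gamma,\delta\}$, put $s(v)=a+b+c+d$.

\begin{dfn}
A function $\phi:\Sim_1(N_{1,3})\to\mathbb{C}$ is a \emph{Markoff map} if, for every vertex and every labelling of its curves,
\begin{equation}\label{eq:markoff}
s(v)^2=abcd\qquad\text{and}\qquad s(v)+s(v_\delta)=abc.
\end{equation}
It satisfies the \emph{BQ-conditions} if
\begin{enumerate}
\item[(BQ1)] $ab\notin[0,4]$ for every face $\{\alpha,\beta\}$;
\item[(BQ2)] for each $k$, only finitely many faces $\{\alpha,\beta\}$ have $|ab|\le k$.
\end{enumerate}
\end{dfn}

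\begin{lem}\label{lem:bq}
If $\rho$ is quasi-Fuchsian, then $\phi(\alpha)=2\sinh\frac12\ell_\alpha(\rho)$ is a Markoff map satisfying the BQ-conditions.
\end{lem}

\begin{proof}
Equations \eqref{eq:markoff} are rearrangements of \eqref{eq:vieta}. Both BQ-conditions follow from \eqref{eq:face} and (T3), since $\Re\ell_\epsilon$ is positive and exceeds any given bound for all but finitely many $\epsilon$.
\end{proof}

\section{Analysis on the Curve Complex}\label{sec:analysis}

Fix a Markoff map $\phi$ satisfying the BQ-conditions. By (BQ1) it never vanishes, and hence neither does $s$. We call $|s(v)|$ the \emph{height} of $v$. For a face $f=\{\alpha,\beta\}$, put $t_f=1/(ab)$. The BQ-conditions imply that
\[
K=\{0\}\cup\{t_f\mid f\in\Omega^2\}\quad\text{is a compact subset of}\quad U=\mathbb{C}\setminus[\tfrac14,\infty).
\]
The function $g(t)=\frac12(1-\sqrt{1-4t})$ is continuous on $U$ and satisfies $\Re g<\frac12$. For $t\in U$, the number $g(t)$ is the only root of $z(1-z)=t$ with $\Re z\le\frac12$, or equivalently with $|z|\le|1-z|$.

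Give the oriented edge from $v=\{\alpha,\beta,\gamma,\delta\}$ to $w=v_\delta$ the weight
\[
\Psi(v,w)=\frac{d}{s(v)}=\frac{s(v)}{s(v)+s(w)},
\]
where the second equality is \eqref{eq:markoff}. Then
\begin{gather}
\sum_{w\text{ adjacent to }v}\Psi(v,w)=1,\qquad \Psi(v,w)+\Psi(w,v)=1,\label{eq:flow}\\
\frac{\Psi(v,w)}{1-\Psi(v,w)}=\frac{s(v)}{s(w)}.\label{eq:ratio}
\end{gather}
So $\Re\Psi(v,w)<\frac12$ exactly when $w$ is higher than $v$, and $\Re\Psi(v,w)>\frac12$ exactly when it is lower.

Write $(x_a,x_b,x_c,x_d)=(a,b,c,d)/s(v)$ for the four weights out of $v$. By \eqref{eq:markoff} we have $x_cx_d=1/(ab)$, and similarly for the other pairs. Multiplying $1-x_d=x_a+x_b+x_c$ by $x_d$ gives
\begin{equation}\label{eq:quadratic}
\Psi(v,w)\bigl(1-\Psi(v,w)\bigr)=\frac1{ab}+\frac1{ac}+\frac1{bc}.
\end{equation}
The right side is the sum of $t_f$ over the three faces on which the edge lies.

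\subsection{Local analysis}

For the rest of this section, label the curves at each vertex so that $|a|\le|b|\le|c|\le|d|$.

\begin{lem}\label{lem:local}
Only finitely many vertices lie below any given height. Moreover, there are a constant $\theta<1$ and a finite set $F$ of vertices such that every $v\notin F$ satisfies
\begin{equation}\label{eq:local}
|s(v_\delta)|<|s(v)|\qquad\text{and}\qquad
\frac1{|s(v_\alpha)|}+\frac1{|s(v_\beta)|}+\frac1{|s(v_\gamma)|}<\frac{\theta}{|s(v)|}.
\end{equation}
\end{lem}

\begin{proof}
The faces $\{\alpha,\beta\}$ and $\{\alpha,\gamma\}$ determine an edge, and hence determine $v$ up to two choices. Since $|ab|\le|ac|$, condition (BQ2) shows that $|ac|\to\infty$ as $v$ leaves every finite set. Therefore
\[
|s(v)|^2=|ac|\,|bd|\ge|ac|^2\to\infty,\qquad
|x_a|^2\le|x_b|^2\le|x_bx_d|=\frac1{|ac|}\to0.
\]
The first of these is the first assertion.

We also have $|x_c|^2\le|x_cx_d|$ and $x_cx_d\in K$, and the four weights sum to $1$. So the quadruples $(x_a,x_b,x_c,x_d)$ are bounded, and any limit of them along a sequence of distinct vertices has the form
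\[
(0,0,z,1-z),\qquad\text{with }|z|\le|1-z|\text{ and }z(1-z)\in K.
\]
Thus $z\in g(K)$. This is a compact subset of $\{\Re z<\frac12\}$, so we may choose $\theta<1$ with $|z/(1-z)|<\theta$ on $g(K)$. Every limit then satisfies the open conditions
\[
\Re x_d>\frac12,\qquad
\left|\frac{x_a}{1-x_a}\right|+\left|\frac{x_b}{1-x_b}\right|+\left|\frac{x_c}{1-x_c}\right|<\theta.
\]
Hence these hold at all but finitely many vertices, and by \eqref{eq:ratio} they are \eqref{eq:local}.
\end{proof}

\subsection{Global analysis}

\begin{prop}\label{prop:sum}
The series $\sum_{f\in\Omega^2}|t_f|$ converges.
\end{prop}

\begin{proof}
Let $F'$ be the finite set consisting of $F$ and its neighbours. A vertex $w\notin F'$ has a lower neighbour $v\notin F$. Since $v_\delta$ is lower still, $w$ is one of $v_\alpha,v_\beta,v_\gamma$. By \eqref{eq:local}, the finite sum $S_R$ of $1/|s|$ over the vertices of height at most $R$ therefore satisfies
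\[
S_R\le\sum_{w\in F'}\frac1{|s(w)|}+\theta S_R.
\]
As $\theta<1$, the sums $S_R$ are bounded, and $\sum_v1/|s(v)|<\infty$.

Now let $\sigma$ be either a face or a set consisting of one one-sided curve. Discarding finitely many $\sigma$, assume that it is contained in no vertex of $F$. Choose a lowest vertex $v$ containing $\sigma$. The lower vertex $v_\delta$ does not contain $\sigma$, so
\[
\delta\in\sigma,\qquad\text{while}\qquad|d|\ge\tfrac14|s(v)|.
\]
The height has a positive minimum, so the case of single curves shows that $m=\inf|\phi|$ is positive. The case of faces then gives $|t_\sigma|\le4/(m|s(v)|)$. Each vertex is chosen for at most three faces, and the result follows.
\end{proof}

\section{McShane Identity}\label{sec:mcshane}

\begin{repeatbq}
For every Markoff map satisfying the BQ-conditions, $\sum_{f\in\Omega^2}g(t_f)$ converges absolutely to $\frac12$.
\end{repeatbq}

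\begin{proof}
Fix a base vertex. For large $R$, let $T_R$ be its component in the subgraph spanned by the vertices of height at most $R$. These are finite trees by Lemma~\ref{lem:local}, and they increase to the whole tree. Let $C_R$ be the set of oriented edges $\vec e=(v,w)$ with $v\in T_R$ and $w\notin T_R$. For such an edge $|s(v)|\le R<|s(w)|$, so
\begin{equation}\label{eq:branch}
\Re\Psi(\vec e\,)<\tfrac12,\qquad\text{and hence}\qquad|1-\Psi(\vec e\,)|>\tfrac12.
\end{equation}
A finite tree has one more vertex than it has edges. Summing the first relation in \eqref{eq:flow} over the vertices of $T_R$, and subtracting the second for each of its edges, we get
\begin{equation}\label{eq:finite}
\sum_{\vec e\in C_R}\Psi(\vec e\,)=1.
\end{equation}
Divide \eqref{eq:quadratic} by $1-\Psi$, substitute into \eqref{eq:finite}, and collect terms by faces:
\begin{equation}\label{eq:exact}
\sum_{f\in\Omega^2}t_f\,W_R(f)=1,\qquad\text{where}\quad
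W_R(f)=\sum_{\substack{\vec e\in C_R\\ \vec e\text{ lies on }f}}\frac1{1-\Psi(\vec e\,)}.
\end{equation}
The edges on $f$ form a bi-infinite path. So $W_R(f)$ has two terms if this path meets $T_R$, and none otherwise. By \eqref{eq:branch}, $|W_R(f)|\le4$.

Fix $f=\{\alpha,\beta\}$ and let $R\to\infty$. The two edges of $C_R$ on $f$ move out to the two ends of the path. Writing either of them as $\{\alpha,\beta,\gamma\}$, we see that $\gamma$ leaves every finite set, so $1/(ac)$ and $1/(bc)$ tend to $0$ by (BQ2). Since $t_f$ lies in the open set $U$, equations \eqref{eq:quadratic} and \eqref{eq:branch} give, for large $R$,
\[
\Psi(\vec e\,)=g\left(t_f+\frac1{ac}+\frac1{bc}\right)\longrightarrow g(t_f).
\]
Therefore
\[
t_f\,W_R(f)\longrightarrow\frac{2t_f}{1-g(t_f)}=2g(t_f).
\]
The terms of \eqref{eq:exact} are bounded by $4|t_f|$, which is summable by Proposition~\ref{prop:sum}. By dominated convergence, $\sum_f2g(t_f)$ converges absolutely to $1$.
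\end{proof}

\begin{repeatmain}
For every quasi-Fuchsian representation $\rho$ of $\pi_1(N_{1,3})$,
\[
\sum_{\gamma\in\Sim_2(N_{1,3})}\frac{1}{1+\exp\frac12\ell_\gamma(\rho)}=\frac12,
\]
and the series converges absolutely.
\end{repeatmain}

\begin{proof}
Apply Theorem~\ref{th:bq} to the Markoff map of Lemma~\ref{lem:bq}. Let $\gamma$ be the two-sided curve corresponding to a face $f$ under (T3), and put $z=(1+\exp\frac12\ell_\gamma)^{-1}$. By \eqref{eq:face},
\[
z(1-z)=\frac1{2+2\cosh\frac12\ell_\gamma}=t_f,\qquad
\left|\frac{z}{1-z}\right|=\exp\left(-\tfrac12\Re\ell_\gamma\right)<1.
\]
Hence $z=g(t_f)$, and the two series agree term by term.
\end{proof}

\end{document}
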